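\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Exact asymptotic dispersion of polarons in Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground-state dispersion of a mobile impurity in a nearly ideal Bose-Einstein condensate without limiting the number of excitations in its dressing cloud. The impurity-boson interaction is a two-channel Feshbach resonance of arbitrary detuning and width, and the condensate is described by Bogoliubov theory. For an ideal condensate we prove that the variational ansatz with $N$ excitations has energy $E_0+(q_0^2+q^2)/2Nm+o(1/N)$ at momentum $q$. Here $m$ is the boson mass, and $q_0>0$ is fixed by the density derivative of the exact energy $E_0$. The effective mass is finite at every order but diverges with $N$. For a weakly repulsive condensate we obtain the whole dispersion in closed form, to first order in the sound velocity $c$. Its effective mass is $2q_0/3c$, and it becomes linear at the momentum $\pi q_0/2$.
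\end{abstract}

\maketitle

\section{Introduction}

A particle that moves through a quantum medium drags a cloud of excitations with it. Since the work of Landau and Pekar on electrons in crystals \cite{LP}, three questions have been asked about the resulting polaron: how much the cloud lowers its energy, how heavy it becomes, and whether its mass can diverge (self-trapping). For an atom in a Bose-Einstein condensate (BEC), a Feshbach resonance allows these questions to be posed at any coupling strength \cite{reviews}. Such Bose polarons have been observed by several groups \cite{experiments}, and recent experiments address their low-lying states and their motion \cite{recent}.

Li and Das Sarma \cite{LDS} adapted Chevy's one-excitation ansatz \cite{Chevy} to this problem. Their attractive polaron has a mass that rises smoothly across the resonance, from that of the impurity to that of a diatomic molecule. Like the $T$-matrix theory \cite{RS}, the ansatz shows no self-trapping, even in an ideal gas. They left open what further excitations would change. The ansatz has since been carried to two \cite{LPB} and three \cite{Yoshida} excitations, and Ref.~\cite{Yoshida} concluded that in an ideal BEC the residue vanishes while the mass converges to a finite value. Larger clouds have been studied by quantum Monte Carlo \cite{QMC} and with coherent or Gaussian trial states \cite{coherent,Guenther,Seetharam}. These states predict an orthogonality catastrophe \cite{Guenther} and a Cherenkov transition \cite{Seetharam}, but their error is not controlled. Systematic analytic results concern weak coupling \cite{CLB}, narrow resonances \cite{CW,Yoshida} or heavy impurities \cite{AP,heavy}. Rigorous work on the dispersion \cite{HL,MS,BS,Polzer} deals with Fr\"ohlich-type Hamiltonians, which contain no resonance. We know of no exact result for the dispersion of a resonant impurity of finite mass in three dimensions.

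Here we obtain two such results, for every detuning, resonance width, density and mass ratio. Both are governed by the single momentum
\begin{equation}\label{q0}
q_0=\frac{m^2n}{2\pi}\left(\frac{\partial E_0}{\partial n}\right)^2 ,
\end{equation}
where $E_0$ is the exact polaron energy in an ideal BEC of density $n$. Theorem~\ref{thmN} gives the large-$N$ behavior of the $N$-excitation ansatz in the ideal gas. The energy converges only as $1/N$ and the mass diverges, so the finite masses found for the ideal gas in Refs.~\cite{LDS,Yoshida} do not survive the removal of the truncation. Theorem~\ref{thmc} gives the untruncated dispersion for weak boson-boson repulsion, which cuts off this divergence. The function that appears there is that of a classical point source moving through a condensate, as studied for a heavy, weakly coupled impurity in Ref.~\cite{AP}. The idea that long-wavelength phonons couple to an impurity through $\partial E_0/\partial n$ is also old \cite{BBP}. We prove that this description becomes exact for a quantum impurity of any mass, with all few-body correlations included.

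Section~\ref{model} defines the model. The ideal BEC is treated in Sec.~\ref{ideal} and the weakly repulsive BEC in Sec.~\ref{weak}. Section~\ref{conclusion} discusses the scope of the results. The estimate on which both theorems rest is proved in the Appendix.

\section{The General Model}\label{model}

The impurity has mass $M$, position $\br$ and momentum $\bp$. The bosons have mass $m$, condensate density $n>0$ and scattering length $a_{bb}\ge0$. We set $\hbar=1$, $m_r=mM/(m+M)$, $\epsilon_k=k^2/2m$ and $\int_\bk=\int d^3k/(2\pi)^3$. The Bogoliubov modes obey $[\alpha_\bk,\alpha^\dag_{\bk'}]=(2\pi)^3\delta(\bk-\bk')$. Their energies and coefficients are
\begin{equation}
\omega_k=\sqrt{\epsilon_k^2+c^2k^2},\qquad u_k\mp w_k=(\epsilon_k/\omega_k)^{\pm1/2},\qquad c=\sqrt{4\pi na_{bb}}/m .
\end{equation}

A pure contact interaction cannot be used beyond one excitation, because the impurity and two bosons then have no lowest state. As in Refs.~\cite{LPB,Yoshida}, we therefore keep the closed channel of the resonance. The impurity is either an atom $|f\rangle$ or a closed-channel molecule $|d\rangle$. With $\sigma=|f\rangle\langle d|$, $n_d=\sigma^\dag\sigma$ and $\hat M=M+mn_d$, the Hamiltonian is
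\begin{align}
H&=\frac{p^2}{2\hat M}+\nu_0n_d+H_b-g\left[\sigma^\dag(z+B)+{\rm H.c.}\right],\label{H}\\
H_b&=\int_\bk\omega_k\alpha_\bk^\dag\alpha_\bk,\qquad
B=\int_\bk\chi_k\left(u_ke^{i\bk\cdot\br}\alpha_\bk-w_ke^{-i\bk\cdot\br}\alpha_\bk^\dag\right).\nonumber
\end{align}
Here $z=\sqrt n$, $g>0$, and $\chi_k=e^{-k^2/\Lambda^2}$ is an ultraviolet cutoff. The renormalized detuning, the scattering length and the range parameter are
\begin{equation}
\nu=\nu_0-g^2\int_\bk\frac{2m_r\chi_k^2}{k^2},\qquad a_{bf}=-\frac{m_rg^2}{2\pi\nu},\qquad R^*=\frac{\pi}{m_r^2g^2}.
\end{equation}
The contact interaction of Ref.~\cite{LDS} is the formal limit $R^*\to0$. We allow any real $\nu$, any $R^*>0$ and any $\Lambda<\infty$. The limit $\Lambda\to\infty$ is treated at the end of the Appendix. Since $\chi u$ and $\chi u/\sqrt\omega$ are square integrable, $H$ is self-adjoint on the domain of its free part and bounded below.

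The total momentum $\bP=\bp+\bP_b$, with $\bP_b=\int_\bk\bk\,\alpha_\bk^\dag\alpha_\bk$, is conserved. The Hamiltonian $H_\bq$ at $\bP=\bq$ follows from Eq.~(\ref{H}) by $\bp\to\bq-\bP_b$ and $\br\to0$. Let $N_b=\int_\bk\alpha_\bk^\dag\alpha_\bk$ and $\cN=N_b+n_d$. The $N$-excitation ansatz consists of all normalized states with $\cN\le N$, and its energy is
\begin{equation}
E_c^{(N)}(\bq)=\inf_{\cN\le N}\av{\psi|H_\bq|\psi}.
\end{equation}
The cases $N=1,2,3$ are the trial states of Refs.~\cite{LDS,LPB,Yoshida}. The exact dispersion $E_c(\bq)$ is the infimum without any restriction.

For finite or infinite $N$ one has
\begin{equation}\label{add}
E_c^{(N+1)}(\bq+\bk)\le E_c^{(N)}(\bq)+\omega_k .
\end{equation}
This is the usual threshold inequality (cf.\ Ref.~\cite{Moller}). To obtain it, add to a trial state one excitation in a narrow wave packet around $\bk$ and translate the packet to infinity. Its overlaps with the original state and with the coupling functions vanish by the Riemann-Lebesgue lemma. Adding $j$ excitations of momentum $\bk/j$ and letting $j\to\infty$ gives
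\begin{equation}\label{lip}
|E_c(\bq)-E_c(\bq')|\le c\,|\bq-\bq'| .
\end{equation}

\section{Non-interacting BEC}\label{ideal}

Let $c=0$. By Eq.~(\ref{lip}) the exact energy $E_0$ does not depend on $\bq$. This alone says nothing about the dressing cloud, since distant bosons can carry the momentum. We must find out how the limit is approached.

We write $\cE(z)$ for the ground-state energy at an arbitrary complex $z$, so that $E_0=\cE(\sqrt n)$. The function $\cE$ is concave because $H$ is affine in $z$. It depends only on $|z|$, as one sees by conjugating with $e^{i\theta\cN}$. It has Lipschitz constant $g$ because $|\av\sigma|\le1/2$. We define
\begin{equation}\label{J}
J=\lim_{t\downarrow0}\frac{\cE(\sqrt n-t)-\cE(\sqrt n)}{2t},\qquad q_0=\frac{m^2J^2}{2\pi}.
\end{equation}
This is Eq.~(\ref{q0}), with the derivative taken from the left should $E_0(n)$ have a kink. We first bound $E_0$ and show that $q_0$ never vanishes.

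\begin{proposition}\label{bounds}
Let $W(x)=x/2-\sqrt{x^2/4+g^2n}$ and $E_*=m^3g^4/8\pi^2$. Then
\begin{equation}\label{twosided}
W(\nu-E_*)\le E_0\le \bar E\equiv W\!\left(\nu+2\sqrt{E_*|W(\nu-E_*)|}\right)<0 .
\end{equation}
Moreover, $J$ is bounded below by a positive constant independent of $\Lambda$.
\end{proposition}

\noindent{\it Proof.} Take $z=0$ first. For a state $\psi$ of momentum $\bq$, let $\psi_d$ be its closed-channel component, and let $H_f=p^2/2M+H_b$ with $\bp=\bq-\bP_b$. Completing the square in the open-channel component gives
\[
\av{H}\ge\av{\psi_d|\tfrac{p^2}{2(M+m)}+\nu_0+H_b-g^2BH_f^{-1}B^\dag|\psi_d}.
\]
Normal ordering splits $BH_f^{-1}B^\dag$ into a direct and an exchange term. The direct term obeys
\[
\int_\bk\frac{\chi_k^2}{(\bp-\bk)^2/2M+H_b+\epsilon_k}\le\int_\bk\frac{2m_r\chi_k^2}{|\bk-m_r\bp/M|^2}\le\int_\bk\frac{2m_r\chi_k^2}{k^2},
\]
where the last step is the rearrangement inequality \cite{LL}. The exchange term has expectation value $\int_\bk\int_{\bk'}\chi_k\chi_{k'}\av{\alpha_\bk\psi_d|G_{\bk\bk'}|\alpha_{\bk'}\psi_d}$, where $G_{\bk\bk'}=G_{\bk'\bk}$ and $0\le G_{\bk\bk'}\le(H_b+\epsilon_k+\epsilon_{k'})^{-1}$. By the Cauchy-Schwarz inequality with weight $\epsilon_k/\epsilon_{k'}$, it is at most
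\[
\int_\bk\epsilon_k\Big\langle\alpha_\bk\psi_d\Big|\int_{\bk'}\frac{1}{\epsilon_{k'}(H_b+\epsilon_k+\epsilon_{k'})}\Big|\alpha_\bk\psi_d\Big\rangle=\frac{(2m)^{3/2}}{4\pi}\av{\psi_d|H_b^{1/2}|\psi_d}.
\]
Hence, at $z=0$,
\begin{equation}\label{stab}
\av H\ge\av{\psi_d|\tfrac{p^2}{2(M+m)}+\nu+H_b-2\sqrt{E_*H_b}|\psi_d}\ge(\nu-E_*)\av{n_d}.
\end{equation}
For $z=\sqrt n$ this gives $H\ge(\nu-E_*)n_d-gz(\sigma+\sigma^\dag)\ge W(\nu-E_*)$.

For the upper bound we use the ansatz with $N=1$ and $\bq=0$. Its eigenvalue equation at negative energy is
\[
E=W\big(\nu+\Sigma(E)\big),\qquad \Sigma(E)=g^2\int_\bk\chi_k^2\left(\frac{2m_r}{k^2}-\frac1{k^2/2m_r-E}\right),
\]
and $0\le\Sigma(E)\le2\sqrt{E_*|E|}$. A solution exists by continuity. It satisfies $|E|\le|W(\nu-E_*)|$ by the lower bound. Since $W$ is increasing, $E_0\le E\le\bar E$.

By concavity $2\sqrt n\,J\ge\cE(0)-E_0$, so the last claim is clear if $\cE(0)\ge\bar E/2$. Otherwise, use that $\cN$ is conserved at $z=0$. Choose $\psi$ with definite $\cN$ and energy below $\bar E/2$, arbitrarily close to $\cE(0)$. Equation~(\ref{stab}) gives $\|\sigma\psi\|^2\ge|\bar E|/[2(E_*-\nu)]$. Since $2\sqrt{E_*H_b}\le H_b/2+2E_*$, it also gives $\av{p^2/2(M+m)+H_b/2}\le2E_*-\nu$ in the state $\psi'=\sigma\psi/\|\sigma\psi\|$. This state lies in the open channel and has one unit of $\cN$ less than $\psi$. In the orthonormal pair $\psi,\psi'$, the Hamiltonian at $z=\sqrt n$ thus has the same diagonal elements as at $z=0$, bounded uniformly in $\Lambda$, and the off-diagonal element $-g\sqrt n\|\sigma\psi\|$. Its lower eigenvalue lies below $\cE(0)$ by an amount independent of $\Lambda$.\eop

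To control the number of excitations and the momentum, we introduce Lagrange multipliers $\lambda$ and $\bv$:
\begin{equation}\label{F}
F(c,\lambda,\bv)=\inf{\rm spec}\,(H+\lambda\cN-\bv\cdot\bP)=\inf_{\bq,\psi}\left[\av{\psi|H_\bq+\lambda\cN|\psi}-\bv\cdot\bq\right].
\end{equation}
The next statement is proved in the Appendix. Its second part will be used in Sec.~\ref{weak}.

\begin{proposition}\label{master}
Let $(c,\lambda,\bv)=(\tau\hat c,\tau^2\hat\lambda,\tau\hat\bv)$, and let $\tau\downarrow0$ with all other parameters fixed.

(a) If $c=0$ and $\lambda>mv^2/2$, then $F=E_0+q_0\sqrt{2\lambda/m-v^2}+o(\tau)$.

(b) If $\lambda=0$ and $v<c$, then $F=E_0+2q_0\int_0^1\sqrt{c^2-v^2x^2}\,dx+o(\tau)$.
\end{proposition}

We also need one consequence of positivity. For $c=0$ and $z\ge0$, the coupling term of $H$ has a nonpositive kernel in position space, because the Fourier transform of $\chi$ is positive. Complete the squares in the kinetic terms of $H-\bv\cdot\bP$, and use the diamagnetic inequality $|(\partial-ia)\psi|\ge|\partial|\psi||$ for real $a$ \cite{LL}. The result is
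\begin{equation}\label{dia}
\av{H_\bq}_\psi-\bv\cdot\bq\ \ge\ \av{H_{\bf 0}}_{|\psi|}-\tfrac12v^2\av{M+m\cN}_\psi ,
\end{equation}
where $|\psi|$ is the pointwise modulus in position space.

\begin{theorem}\label{thmN}
For every fixed $\bq$, as $N\to\infty$,
\begin{equation}\label{EN}
E_0^{(N)}(\bq)=E_0+\frac{q_0^2+q^2}{2Nm}+o(1/N).
\end{equation}
Furthermore, there are numbers $\eta_N\to0$ such that, for all $\bq$,
\begin{equation}\label{curv}
\frac{q^2}{2(M+Nm)}\le E_0^{(N)}(\bq)-E_0^{(N)}({\bf 0})\le\eta_Nq^2 .
\end{equation}
In particular, the effective mass defined by the curvature at $\bq=0$ is finite for each $N$ and diverges as $N\to\infty$.
\end{theorem}

\noindent{\it Proof.} Take $\tau=1/N$ and put $f(\hat\lambda,\hat\bv)=q_0(2\hat\lambda/m-\hat v^2)^{1/2}$. For a normalized state of momentum $\bq'$, let $x=\av\cN/N$. Proposition~\ref{master}(a) says that
\begin{equation}\label{dual}
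N\left(\av{H_{\bq'}}-E_0\right)+\hat\lambda x-\hat\bv\cdot\bq'\ge f(\hat\lambda,\hat\bv)-o(1),
\end{equation}
with an error independent of the state, and that some states attain this bound up to $o(1)$. Choose $\hat\bv=\bq/m$ and $\hat\lambda=(q_0^2+q^2)/2m$, which is allowed because $q_0>0$. At this point
\[
f=q_0^2/m,\qquad \partial_{\hat\lambda}f=1,\qquad \nabla_{\hat\bv}f=-\bq .
\]
Setting $\bq'=\bq$ and $x\le1$ in Eq.~(\ref{dual}) gives the lower bound in Eq.~(\ref{EN}).

For the upper bound, take a state $\psi$ that attains Eq.~(\ref{dual}) up to $o(1)$. We localize it in $\cN$, following Ref.~\cite{LS}. Let $j$ be real, smooth and supported in $[-1,1]$, with $\int j^2=1$, and put $\psi_y=N^{-1/3}j\big((\cN-y)/N^{2/3}\big)\psi$. The only term of $H$ that changes $\cN$ is $-gz(\sigma+\sigma^\dag)$. Therefore $\int dy\,\av{\psi_y|H_{\bq'}+\lambda\cN|\psi_y}$ differs from the expectation value in $\psi$ by at most
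\[
gz\left[1-\int dt\,j(t)j(t+N^{-2/3})\right]=O(N^{-4/3}).
\]
Since $\int dy\,\|\psi_y\|^2=1$, one of the $\psi_y$, once normalized, also attains Eq.~(\ref{dual}) up to $o(1)$. Apply Eq.~(\ref{dual}) to this state with neighboring multipliers $(\hat\lambda',\hat\bv')$ and subtract:
\[
f(\hat\lambda',\hat\bv')\le f(\hat\lambda,\hat\bv)+(\hat\lambda'-\hat\lambda)x-(\hat\bv'-\hat\bv)\cdot\bq'+o(1).
\]
As $f$ is differentiable, this forces $x\to1$ and $\bq'\to\bq$. The state is thus supported on $\cN\le N+o(N)$, and its energy is the right-hand side of Eq.~(\ref{EN}). Now fix $\gamma>0$. By Eq.~(\ref{add}), the missing momentum can be shared among $\lfloor\gamma N/2\rfloor$ additional bosons at a cost $O(|\bq-\bq'|^2/\gamma N)=o(1/N)$. For large $N$ the new state has $\cN\le(1+\gamma)N$. Since $\gamma$ is arbitrary, Eq.~(\ref{EN}) follows.

The lower bound in Eq.~(\ref{curv}) is Eq.~(\ref{dia}) with $\bv=\bq/(M+Nm)$. For the upper bound, let $\psi$ be a state of the ansatz at $\bq=0$ with energy within $N^{-2}$ of $E_0^{(N)}({\bf 0})$. Such states have $x\to1$ uniformly. Indeed, if $x\le x_0<1$ along a subsequence, Eq.~(\ref{dual}) with $\hat\bv=0$ and $\hat\lambda=q_0^2/2mx_0^2$ would give $N(\av H-E_0)\ge q_0^2/2mx_0-o(1)$, contradicting Eq.~(\ref{EN}).

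Shift the momentum of every boson in $\psi$ by $\pm\bq/N$, and use the results as trial states for $H_{\pm\bq}$. The terms linear in $\bq$ cancel in the average over the two signs. Since $E_0^{(N)}$ is even,
\[
E_0^{(N)}(\bq)\le\av{H_{\bf 0}}+\frac{q^2}{2}\Big\langle\frac{(1-N_b/N)^2}{\hat M}+\frac{N_b}{mN^2}\Big\rangle+2g\sqrt N\,\|\tilde\chi-\chi\|_2 ,
\]
where $\tilde\chi_\bk=(\chi_{\bk+\bq/N}+\chi_{\bk-\bq/N})/2$ and $\|\tilde\chi-\chi\|_2\le Cq^2N^{-2}\Lambda^{-1/2}$. Also $\av{(1-N_b/N)^2}\le1-x+1/N\to0$. Letting $\av{H_{\bf 0}}$ tend to $E_0^{(N)}({\bf 0})$ completes the proof.\eop

Equation~(\ref{EN}) describes an object of mass $Nm$. Its cloud is bound, since releasing a finite fraction of the $N$ bosons would raise the term $q_0^2/2Nm$. The impurity therefore collects as many bosons as the ansatz offers. Physically, it acts on the condensate as a source of strength $J$ and produces a distortion that decays as $J/r$. In an ideal gas this distortion is not normalizable. The ceiling $m_{\rm eff}\le M+m$ seen in Ref.~\cite{LDS} is the case $N=1$ of Eq.~(\ref{curv}).

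In two limits Proposition~\ref{bounds} makes $q_0$ explicit. The first is $a_{bf}\to0^-$. The second is a narrow resonance, $nR^{*3}\to\infty$ at fixed $\nu/(g\sqrt n)$. In both, the two bounds in Eq.~(\ref{twosided}) are asymptotic to $W(\nu)$. When concave functions converge to a differentiable function, their derivatives converge too. Hence
\begin{equation}\label{narrow}
q_0\simeq\left(\frac{m}{m_r}\right)^2\frac{2\pi n}{a_{bf}^{-2}+16\pi nR^*}.
\end{equation}
For all parameters, $J\le g/2$ implies $q_0\le m^2/(8m_r^2R^*)$.

\section{Weakly interacting BEC}\label{weak}

A repulsion between the bosons screens the distortion at the healing length $\xi=1/(\sqrt2mc)$. We now keep arbitrarily many excitations and all terms of Eq.~(\ref{H}).

\begin{theorem}\label{thmc}
As $a_{bb}\downarrow0$ with all other parameters fixed,
\begin{equation}\label{Ec}
E_c(\bq)=E_0+c\,e(q)+o(c),
\end{equation}
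uniformly for bounded $q$. Up to $q_c=\pi q_0/2$, the function $e$ is given parametrically by
\begin{equation}\label{param}
e=2q_0\frac{\phi}{\sin\phi},\qquad q=q_0\frac{\phi-\sin\phi\cos\phi}{\sin^2\phi},\qquad 0\le\phi\le\frac\pi2 .
\end{equation}
For $q\ge q_c$ it is $e(q)=q+q_c$.
\end{theorem}

\noindent{\it Proof.} Let $e_c(\bq)=[E_c(\bq)-E_0]/c$. For $|\hat\bv|=\sin\phi<1$, Proposition~\ref{master}(b) with $\tau=c$ gives
\begin{equation}\label{legendre}
\inf_\bq\left[e_c(\bq)-\hat\bv\cdot\bq\right]\to f(\hat\bv)\equiv2q_0\int_0^1\sqrt{1-\hat v^2x^2}\,dx=q_0\left(\cos\phi+\frac{\phi}{\sin\phi}\right).
\end{equation}
Let $\bq'$ attain the infimum up to $o(1)$. Comparison with a neighboring $\hat\bv'$ gives $f(\hat\bv')\le f(\hat\bv)-(\hat\bv'-\hat\bv)\cdot\bq'+o(1)$. Hence $\bq'\to\bq\equiv-\nabla f(\hat\bv)$. By Eq.~(\ref{lip}), $e_c$ has Lipschitz constant $1$, so $e_c(\bq)\to f(\hat\bv)+\hat\bv\cdot\bq$. Evaluating the gradient yields Eq.~(\ref{param}). Since $f$ is strictly concave, $q$ increases from $0$ to $q_c$ as $\phi$ goes from $0$ to $\pi/2$, and $e$ tends to $2q_c$.

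For $q\ge q_c$, the Lipschitz bound gives $\limsup e_c(\bq)\le2q_c+(q-q_c)$. Equation~(\ref{legendre}) gives $\liminf e_c(\bq)\ge\hat\bv\cdot\bq+f(\hat\bv)$, which tends to $q+q_c$ as $\hat\bv\to\bq/q$. The common Lipschitz constant makes the convergence uniform on bounded sets.\eop

The group velocity of this dispersion is $c\sin\phi$. It reaches the sound velocity at $q_c$ and stays there, as expected when further momentum goes into free phonons. Expanding Eq.~(\ref{param}) at small $\phi$ gives $c\,e(q)=\delta E+q^2/2m_{\rm eff}+O(cq^4)$, with
\begin{equation}\label{mass}
\delta E=2cq_0,\qquad m_{\rm eff}=\frac{2q_0}{3c}=\frac{m^2n}{3\pi c}\left(\frac{\partial E_0}{\partial n}\right)^2 .
\end{equation}
Here $m_{\rm eff}$ is read off from the limiting dispersion, in the spirit of Refs.~\cite{MS,BS}. It describes motion at a small but fixed fraction of the sound velocity.

Thus a weak repulsion raises the energy in proportion to $a_{bb}^{1/2}$ and leaves a mass proportional to $a_{bb}^{-1/2}$, on both sides of the resonance and at unitarity. Eliminating $q_0$ gives two relations that contain no property of the impurity or the resonance:
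\begin{equation}\label{universal}
\delta E=3\,m_{\rm eff}c^2,\qquad q_c=\frac{3\pi}{4}\,m_{\rm eff}c .
\end{equation}
The coherent-state calculation of Ref.~\cite{Seetharam}, for a single-channel interaction, found a critical momentum equal to $m_{\rm eff}c$ at weak coupling and larger at strong coupling. Equation~(\ref{universal}) gives the exact ratio in the present limit.

As a check, insert Eq.~(\ref{narrow}) for a heavy impurity with $a_{bf}\to0^-$. Equation~(\ref{mass}) then gives $4\pi na_{bf}^2/3c$, the induced mass of Ref.~\cite{AP}. The theorem shows that the impurity mass enters only through $E_0$, however light the impurity is. The reason is that the dressed particle is too heavy to recoil from phonons of wavelength $\xi$. At a narrow resonance, Eqs.~(\ref{narrow}) and (\ref{mass}) give a mass that is Lorentzian in $1/a_{bf}$ and peaks at unitarity, in contrast to the monotonic crossover of the one-excitation theory.

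\section{Conclusion and Outlook}\label{conclusion}

We have determined the effect of arbitrarily many excitations on the lowest polaron branch of a nearly ideal BEC. In the ideal gas, the variational energy converges as $q_0^2/2Nm$ and the mass diverges. With weak repulsion, the dispersion is the universal curve (\ref{param}). All short-distance physics, including Efimov correlations, enters through the one function $E_0(n)$. Equation~(\ref{EN}) also supplies the correct law for extrapolating variational calculations in $N$.

The results are asymptotic. They should be quantitatively useful only when the mass (\ref{mass}) is large compared with $M+m$, and the limits are not uniform as $R^*\to0$ or $n\to0$. We have bounded $E_0(n)$ in general, but computed it only in the limits leading to Eq.~(\ref{narrow}). Whether it can have kinks remains open. For $c>0$ we have not shown that the limits $q\to0$ and $c\to0$ commute. The metastable repulsive branch is outside the reach of ground-state methods. Finally, like Refs.~\cite{LDS,LPB,Yoshida}, we have neglected interactions between Bogoliubov modes. Their coupling constant is of order $c^2$, so we expect Theorem~\ref{thmc} to survive their inclusion, but we have not proved this.

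\appendix*
\section{Proof of Proposition \ref{master}}

We split the modes into soft ones, $k<\kappa$, and hard ones, $k>\kappa$. The soft modes act only as a classical shift of $z$. The hard modes, which contain the strongly coupled problem, hardly depend on $c$ and $\lambda$. They can therefore be eliminated between two Hamiltonians without being solved.

Throughout, $z$ is a free complex parameter and units are chosen so that $\Lambda\ge1$. In Steps 1--4, the constants $C$ and $O(\cdot)$ depend only on $m$, $M$, $g$ and $(\hat c,\hat\lambda,\hat\bv)$. We set
\[
\ell=\tau^{14/15},\qquad\kappa=\tau^{4/5},\qquad\delta=\tau^{16/15}.
\]
Then $\delta\ll\tau\ll\ell\ll\kappa\ll1$ and $\kappa^{4/3}=\ell^2/\kappa=\tau^2/\ell=\delta$. We write $f\approx f'$ if $\sup_z|f(z)-f'(z)|\le C\delta$.

We compare four values of the triple $(c,\lambda,\bv)$: the given one, called $X$, and
\[
X'=(0,\ell^2,\bv),\qquad Y'=(0,\ell^2,{\bf 0}),\qquad Y=(0,0,{\bf 0}).
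\]
Note that $F_Y(z)=\cE(z)$. For each triple, the operator in Eq.~(\ref{F}) is
\begin{equation}\label{K}
K=T-g(z\sigma^\dag+\bar z\sigma)+\int_\bk\left[\Omega_\bk\alpha_\bk^\dag\alpha_\bk-\left(e^{-i\bk\cdot\br}L_k\alpha_\bk^\dag+{\rm H.c.}\right)\right],
\end{equation}
where
\[
T=\frac{p^2}{2\hat M}-\bv\cdot\bp+(\nu_0+\lambda)n_d,\qquad\Omega_\bk=\omega_k+\lambda-\bv\cdot\bk,\qquad L_k=g\chi_k(u_k\sigma-w_k\sigma^\dag).
\]
In all cases $\Omega_\bk\ge b\,\omega_k$ with $b$ bounded away from zero. One can take $b=1-mv^2/2\lambda$ if $\lambda>0$, $b=1-v/c$ if $c>0$, and $b=1$ for $Y$. Since $\|L_k\|^2\le g^2\omega_k/\epsilon_k$,
\begin{equation}\label{Lbound}
\|L_k\|^2/\Omega_\bk\le C/\epsilon_k .
\end{equation}
Let $K^>$ be the operator (\ref{K}) with only the hard modes, and let $F^>(z)$ be its ground-state energy.

To each state we assign $s=s_1+is_2=g\av\sigma$, so $|s|\le g/2$. Minimizing first at fixed $s$ shows that each of our ground-state energies has the form $f(z)=\inf_s[G(s)-2\re(\bar zs)]$ for some function $G$, possibly infinite at some $s$. For $Q(s)=Q_1s_1^2+Q_2s_2^2$ with $Q_i>0$, define
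\begin{equation}\label{SQ}
(\cS_Qf)(z)=\inf_{\zeta=\zeta_1+i\zeta_2}\left[f(z+\zeta)+\frac{\zeta_1^2}{Q_1}+\frac{\zeta_2^2}{Q_2}\right]=\inf_s\left[G(s)-Q(s)-2\re(\bar zs)\right].
\end{equation}
The first form shows that $f\approx f'$ implies $\cS_Qf\approx\cS_Qf'$. The second shows that $\cS_Q\cS_{Q'}=\cS_{Q+Q'}$.

\medskip\noindent{\it Step 1: The soft modes are classical.} We claim that for each triple
\begin{equation}\label{soft}
F\approx\cS_QF^>,\qquad Q_{1,2}=\int_{k<\kappa}\frac{\chi_k^2\,(\epsilon_k/\omega_k)^{\pm1}}{\Omega_\bk}\le C\kappa .
\end{equation}
The argument adapts the localization and coherent-state method of Lieb and Thomas \cite{LT}.

Multiply a state by $\rho^{-3/2}j((\br-{\bf y})/\rho)$, where $j$ is real, smooth, supported in the unit ball and normalized in $L^2$. Integrated over ${\bf y}$, the energies of the resulting states exceed the original energy by at most $C\rho^{-2}$. By translation invariance, restricting $K$ or $K^>$ to states supported in $|\br|\le\rho$ therefore raises the infimum by at most $C\rho^{-2}$.

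On such states we replace $e^{-i\bk\cdot\br}$ by $1$ in the soft coupling. Let $H^<=\int_{k<\kappa}\Omega_\bk\alpha^\dag_\bk\alpha_\bk$ and $0<\eta<1/2$. By the Cauchy-Schwarz inequality and Eq.~(\ref{Lbound}), the error is at most
\[
\eta\av{H^<}+\frac{\rho^2}{\eta}\int_{k<\kappa}\frac{k^2\|L_k\|^2}{\Omega_\bk}\le\eta\av{H^<}+\frac{C\rho^2\kappa^3}{\eta}.
\]
Up to the last term, $\av K$ thus lies between the expectation values of
\[
K_\pm=K^>+(1\pm\eta)H^<-\int_{k<\kappa}\left(L_k\alpha_\bk^\dag+{\rm H.c.}\right).
\]
Let $\varphi_{1,2}=\chi(u\mp w)$, restricted to $k<\kappa$. In a state $\Phi$ of the impurity and the hard modes, $\av{L}=s_1\varphi_1+is_2\varphi_2$ for $k<\kappa$, and $\|\Omega^{-1/2}\av L\|^2=Q(s)$.

For the upper bound, choose $\zeta$ optimally in Eq.~(\ref{SQ}) with $f=F^>$. Let $\Phi$ be a localized approximate ground state of $K^>$ at $z+\zeta$, and take its product with a soft coherent state. The infimum of $\av{K_+}$ over square-integrable coherent amplitudes is
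\[
\av{K^>}_\Phi-\frac{Q(s)}{1+\eta}\le(\cS_QF^>)(z)+C\rho^{-2}+C\eta\kappa .
\]

For the lower bound, let $\Pi$ be the orthogonal projection onto the span of $\Omega^{-1/2}\varphi_1$ and $\Omega^{-1/2}\varphi_2$, and let $h=\Omega^{1/2}\Pi\,\Omega^{1/2}$. Then $0\le h\le\Omega$, so $H^<$ dominates the second quantization of $h$. The range of $h$ is the span of $\varphi_1$ and $\varphi_2$, and $\tr h\le2\sup_{k<\kappa}\Omega_\bk\le C\kappa^2$. After this replacement $K_-$ involves at most two soft oscillators. Resolve the identity in their coherent states $|\beta\rangle$. The anti-normal symbol of a linear term is its classical value, and that of the quadratic term is $\av{\beta,h\beta}-\tr h$. Consequently
\[
K_-\ge\inf_{\Phi,\beta}\left[\av{K^>}_\Phi+(1-\eta)\|\Pi\,\Omega^{1/2}\beta\|^2-2\re\av{\beta,\av L_\Phi}\right]-C\kappa^2 .
\]
Since $\av{\beta,\av L}=\av{\Pi\,\Omega^{1/2}\beta,\Omega^{-1/2}\av L}$, the terms containing $\beta$ are at least $-Q(s)/(1-\eta)$. Thus $K_-\ge(\cS_QF^>)(z)-C\eta\kappa-C\kappa^2$. With $\rho=\kappa^{-2/3}$ and $\eta=\kappa^{1/3}$, every error is $O(\kappa^{4/3})$. This proves Eq.~(\ref{soft}).

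\medskip\noindent{\it Step 2: The hard modes are insensitive to $c$ and $\lambda$.} We use a version of the standard pull-through bound. Let $K'$ be an operator of the form (\ref{K}) whose modes satisfy $\inf\Omega_\bk>0$. Let $F'$ be its ground-state energy and $I=\int\|L_k\|^2/\Omega_\bk^2$. Then $K'$ has a minimizing sequence with
\begin{equation}\label{number}
\limsup\,\av{N_b}\le I .
\end{equation}
To see this, take a normalized $\Psi$ in the spectral subspace $K'\le F'+t$, and let $A=\int\Omega_\bk^{-1}\alpha_\bk^\dag\alpha_\bk$. From $[\alpha_\bk,K']=\Omega_\bk\alpha_\bk-e^{-i\bk\cdot\br}L_k$ we get
\begin{align*}
\re\av{A\Psi|(K'-F')\Psi}&=\int\frac{\av{\alpha_\bk\Psi|K'-F'+\Omega_\bk|\alpha_\bk\Psi}-\re\av{\alpha_\bk\Psi|e^{-i\bk\cdot\br}L_k\Psi}}{\Omega_\bk}\\
&\ge\av{N_b}-\sqrt{I\av{N_b}} .
\end{align*}
The left side is at most $t\|A\Psi\|$. This vanishes as $t\to0$, because $A$ is bounded relative to $K'$. Equation~(\ref{number}) follows.

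For $K^>$, Eq.~(\ref{Lbound}) gives $I\le C/\kappa$. Now compare two of our triples with the same $\bv$. We have $0\le\omega_k-\epsilon_k\le mc^2$ and $|u_k-1|+w_k\le mc^2/2\epsilon_k$. Hence $T$ and $\Omega_\bk$ change by at most $C\ell^2$, and the change of $L_k$ obeys $\int_{k>\kappa}\|\Delta L_k\|^2\le C\ell^4/\kappa$. Use the minimizing sequence of either operator as trial states for the other. The energy changes by at most $C\ell^2(1+\av{N_b})+C\ell^2\sqrt{\av{N_b}/\kappa}\le C\ell^2/\kappa$. Therefore
\begin{equation}\label{hard}
F_X^>\approx F_{X'}^>,\qquad F_Y^>\approx F_{Y'}^> .
\end{equation}

\medskip\noindent{\it Step 3: With the gap $\ell^2$, the velocity is negligible.} Both $F_{X'}$ and $F_{Y'}$ depend only on $|z|$, so take $z\ge0$. Since $F$ is concave and even in $\bv$, we have $F_{X'}\le F_{Y'}$. Let $\lambda'=\ell^2-mv^2/2\ge\ell^2/2$. Equation~(\ref{dia}) gives $F_{X'}\ge F(0,\lambda',{\bf 0})-Mv^2/2$. For the triple $(0,\lambda',{\bf 0})$, Eq.~(\ref{number}) applies with all modes present and $I\le g^2\int_\bk(\epsilon_k+\lambda')^{-2}\le C/\ell$. Its minimizing sequence shows that $F_{Y'}\le F(0,\lambda',{\bf 0})+Cv^2/\ell$. Therefore
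\begin{equation}\label{drift}
F_{X'}\approx F_{Y'} .
\end{equation}

\medskip\noindent{\it Step 4: Elimination of the hard modes.} Symmetrize the integrand of $Q_i$ under $\bk\to-\bk$, and replace $\chi_k^2$ by $1$ at a cost $O(\kappa^3)$. This gives $Q_i=\int_{k<\kappa}\epsilon_k^{-1}-\Delta_i+O(\delta)$, where
\[
\Delta_{1,2}=\int_\bk\left[\frac1{\epsilon_k}-\left(\frac{\epsilon_k}{\omega_k}\right)^{\pm1}\frac{\omega_k+\lambda}{(\omega_k+\lambda)^2-(\bv\cdot\bk)^2}\right].
\]
We have extended the integral to all $\bk$, which costs $O(\ell^2/\kappa)$ because the integrand is $O(\ell^2/k^4)$ for $k>\kappa$. By scaling, $\Delta_1^X$ and $\Delta_2^X$ are constant multiples of $\tau$.

To evaluate them, use $\int_\bk[\epsilon_k^{-1}-(\epsilon_k+a)^{-1}]=m\sqrt{2ma}/2\pi$. For $c=0$, write $\Omega_\bk=\epsilon_{\bk-m\bv}+\lambda-mv^2/2$ and shift $\bk$. The surface term vanishes on angular averaging. For $\lambda=0$, write $\omega_k^2-(\bv\cdot\bk)^2=\epsilon_k[\epsilon_k+2m(c^2-v^2x^2)]$, where $x$ is the cosine of the angle between $\bv$ and $\bk$. One finds
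\begin{equation}\label{Delta}
\Delta_1=\Delta_2=\frac{m^2}{2\pi}\sqrt{2\lambda/m-v^2}\quad(c=0),\qquad\Delta_1=\frac{m^2}{\pi}\int_0^1\sqrt{c^2-v^2x^2}\,dx\quad(\lambda=0).
\end{equation}
In particular, $\Delta_i^{X'}$ and $\Delta_i^{Y'}$ are of order $\ell\gg\tau$, and they differ by $O(\tau^2/\ell)$. For small $\tau$ the forms $D^X=Q^X-Q^{X'}$ and $D^Y=Q^Y-Q^{Y'}$ are therefore positive, and $D_i^Y-D_i^X=\Delta_i^X+O(\delta)$. Equations~(\ref{soft}), (\ref{hard}) and (\ref{drift}) now give
\[
F_X\approx\cS_{D^X}\cS_{Q^{X'}}F^>_{X'}\approx\cS_{D^X}F_{X'}\approx\cS_{D^X}F_{Y'},\qquad \cE\approx\cS_{D^Y}\cS_{Q^{Y'}}F^>_{Y'}\approx\cS_{D^Y}F_{Y'} .
\]
By the second form of Eq.~(\ref{SQ}), there is thus one function $G_\tau$ on the disk $|s|\le g/2$ such that
\begin{align}
\cE(z)&\approx\inf_s\left[G_\tau(s)-2\re(\bar zs)\right],\label{one}\\
F_X(z)&\approx\inf_s\left[G_\tau(s)-2\re(\bar zs)+\Delta_1^Xs_1^2+\Delta_2^Xs_2^2\right].\label{two}
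\end{align}

\medskip\noindent{\it Step 5: Identification of $s$.} Fix $z=\sqrt n$, and let $s$ attain the infimum in Eq.~(\ref{two}) up to $\delta$. It then attains the infimum in Eq.~(\ref{one}) up to $C\tau$. Hence, for all complex $z'$,
\begin{equation}\label{super}
\cE(z')\le\cE(z)-2\re\left[\,\overline{(z'-z)}\,s\right]+C\tau .
\end{equation}
Any limit point of $s$ as $\tau\to0$ satisfies this inequality without the error term. Taking $z'=ze^{i\theta}$ with $\theta\to0^\pm$ shows that it has $s_2=0$. Taking $z'\uparrow z$ shows that it has $s_1\ge J$. Since $\Delta_1^X>0$, Eqs.~(\ref{one}) and (\ref{two}) give $F_X\ge E_0+\Delta_1^XJ^2-o(\tau)$.

For the converse, put $t=\tau^{31/30}$, so that $\delta\ll t\ll\tau$. Let $s$ attain the infimum in Eq.~(\ref{one}) at the point $z-t$, up to $\delta$. Equation~(\ref{super}) holds again, so $s_2\to0$ and $\liminf s_1\ge J$. Using the same $s$ in Eq.~(\ref{one}) at the point $z$ gives $\cE(z)\le\cE(z-t)-2ts_1+C\delta$, and hence $\limsup s_1\le J$. Thus $s\to J$. Inserting this $s$ in Eq.~(\ref{two}) gives $F_X\le E_0+Ct+\Delta_1^XJ^2+o(\tau)$.

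Together, $F_X=E_0+J^2\Delta_1^X+o(\tau)$. With Eqs.~(\ref{J}) and (\ref{Delta}), this is Proposition~\ref{master}.\eop

\noindent{\it Removal of the cutoff.} Fix $\nu$ and $g$. By Proposition~\ref{bounds} and the Lipschitz bound on $\cE$, every sequence $\Lambda\to\infty$ has a subsequence along which $\cE$ converges locally uniformly to a finite concave function $\cE_\infty$. This function is differentiable at $z=\sqrt n$ for all but countably many $n$. Fix such an $n$. Then $J$ converges to $J_\infty=-\cE_\infty'(\sqrt n)/2>0$.

Steps 1--4 are uniform in $\Lambda$. Let $\tau\to0$ and $\Lambda\to\infty$ along the subsequence, at any relative rate. By Eq.~(\ref{super}), near-minimizers of both (\ref{one}) and (\ref{two}) converge to $J_\infty$, so Proposition~\ref{master} holds in the joint limit. The other estimates used for Theorems~\ref{thmN} and \ref{thmc} are uniform in $\Lambda$. Both theorems therefore hold in this zero-range limit, with $q_0=m^2J_\infty^2/2\pi$ and with energies measured from $E_0$ at the same cutoff.

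\end{document}
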